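# A short proof of the Jeong–Said theorems on logarithmic spirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong and Said proved that logarithmic spiral solutions of the 2D Euler equations are well posed in $L^p$, that spiral vortex sheets are limits of their mollifications, and that bounded spirals homogenize. We derive these results from one contraction and one sup-norm estimate, both valid for all finite measures. We also prove their dichotomy for finitely many sheets. Their trichotomy for $L^p$ data is false as stated; we give a counterexample and prove a corrected version.

## 1. Results

### Setting

Fix $\beta\neq0$, and put $\kappa=1+\beta^2$ and $\mathbb S=\mathbb R/2\pi\mathbb Z$. For vorticities $\omega=h(t,\theta-\beta\log r)$, the Euler equations reduce to
$$h_t+2Hh'=0,\qquad LH:=4H-4\beta H'+\kappa H''=h\quad\text{on }\mathbb S .$$
As in [JS], $\beta$ is fixed, and constants $c,C>0$ may depend on it. We write $\mathcal M$ for the finite signed measures on $\mathbb S$, $\|\cdot\|$ for total variation, $\|\cdot\|_p$ for the $L^p$ norm, and $I=h(\mathbb S)$.

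The symbol $4-4i\beta n-\kappa n^2$ has no integer zero. So $L$ is invertible on distributions, and $K=L^{-1}\delta$ lies in $W^{1,2}$. The equation $\kappa K''=\delta-4K+4\beta K'$ shows first that $K'$ has bounded variation, and then that
$$\kappa K''-\delta\in L^\infty,\qquad\text{so that }K'\text{ is Lipschitz on }(0,2\pi).\tag{1}$$

Let $K'(0)$ be the mean of the one-sided limits. For $h\in\mathcal M$, define $H=K*h$ and $H'=K'*h$ at every point. By dominated convergence, $H'$ is everywhere the mean of its one-sided limits. We have
$$\sup|H|+\sup|H'|+\operatorname{Var}H'\le C\|h\|,\qquad \|h-I/2\pi\|_{W^{-1,2}}\le C\|H'\|_2 .\tag{2}$$
The second bound follows by subtracting the mean from $h=LH$.

A **solution** is a weak-\* continuous curve $h:[0,T)\to\mathcal M$ such that, for all smooth $\phi$,
$$\int\phi\,dh(t)=\int\phi\,dh_0+2\int_0^t\!\!\int(H\phi'+H'\phi)\,dh\,ds.\tag{3}$$
Its norm is locally bounded, by the uniform boundedness principle. For integrable $h$, (3) is the usual weak formulation.

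### Statements

**Theorem 1.** Every $h_0\in\mathcal M$ has a unique maximal solution. Its lifespan satisfies $T^*\ge c/\|h_0\|$.

**(a) $L^p$ data.** If $h_0\in L^p$ with $1\le p\le\infty$, then $h\in C([0,T^*);L^p)$, with weak-\* continuity if $p=\infty$. For finite $T\le T^*$,
$$T=T^*\iff\sup_{t<T}\|h(t)\|_p=\infty\iff\int_0^T\|h\|_1\,dt=\infty .$$

**(b) Global existence.** If $\sup_{1\le p<\infty}\|h_0\|_p/p<\infty$, in particular if $h_0$ is bounded, then $T^*=\infty$.

**(c) Sheets.** If $h_0=\sum_j I_{j,0}\delta_{\theta_{j,0}}$ with $\sum_j|I_{j,0}|<\infty$, then $h(t)=\sum_jI_j(t)\delta_{\theta_j(t)}$. Here $(I_j,\theta_j)$ is the unique solution, with these initial values and with $\sum_j|I_j|$ locally bounded, of
$$\dot\theta_j=2\sum_\ell I_\ell K(\theta_j-\theta_\ell),\qquad \dot I_j=2I_j\sum_\ell I_\ell K'(\theta_j-\theta_\ell).\tag{4}$$
Let $\varphi$ be bounded and compactly supported, with integral $1$. Let $h^\varepsilon$ be the global solution with data $\varepsilon^{-1}\varphi(\cdot/\varepsilon)*h_0$. Then, for $0\le t\le c/(\|\varphi\|_1\|h_0\|)$,
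$$\|H^\varepsilon(t)-H(t)\|_\infty=O(\varepsilon),\qquad h^\varepsilon(t)\overset{*}{\rightharpoonup}h(t).$$

**(d) Homogenization.** If $h_0\in L^\infty$, there are constants $\mathbf I_\pm$ with $|\mathbf I_\pm|\le\|h_0\|_\infty$ such that $h(t)\to\mathbf I_\pm$ in $W^{-s,2}$ as $t\to\pm\infty$, for every $s>0$.

**Theorem 2.**

**(a)** Let $h_0\ne0$ be a finite sum of atoms. Either $T^*<\infty$ and $\beta I(t)\to-\infty$ as $t\to T^*$, or $T^*=\infty$ and $\beta I(t)$ is positive and decreases to $0$. The first case holds if $\beta I(0)\le0$. The second holds if $\beta I_{j,0}>0$ for all $j$.

**(b)** For every $h_0\in\mathcal M$, one of the following holds:

- $T^*<\infty$;
- $T^*=\infty$ and $\beta I(t)\to-\infty$, so that $\|h(t)\|\to\infty$;
- $T^*=\infty$ and $h(t)$ converges to a constant in $W^{-1,2}$.

In the last case, along any sequence of times tending to infinity on which $\|h\|_p$ is bounded, the convergence holds in $W^{-s,2}$ for all $s>s_p:=\max(0,\frac1p-\frac12)$.

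### Previous work

Jeong and Said [JS] state six main theorems; we use the numbering of the arXiv version. Parts (a)–(d) of Theorem 1 contain their Theorems 1.1, 1.3, 1.5 and 1.8. Theorem 2(a) is their Theorem 1.11. Their Proposition 1.7, on the passage back to the plane, is proved in Appendix A.

Their Theorem 1.10 says that a global solution with $L^p$ data either satisfies $\|h(t)\|_p\to\infty$, or converges to a constant in $W^{-s,2}$ for $s>s_p$. Appendix B disproves this for $p=2$. Theorem 2(b) shows that it becomes true if the first alternative is weakened to $\limsup\|h(t)\|_p=\infty$, or if the second is restricted to $s\ge1$.

The reduced system is due to Elgindi and Jeong [EJ], who remarked that it can be solved locally for measures. Self-similar spiral sheets were shown to be weak Euler solutions in [EG] and [CKO]. Cho [C] studied (4) for two atoms. I know of no earlier proofs of the theorems of [JS] other than their own.

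### What is new

The proof rests on two observations.

1. Particles keep their order, so a Picard iteration never crosses the jump of $K'$.
2. In the sup norm, the difference of two stream functions can be estimated using only $H'\in BV$.

The second makes convergence to sheets a case of Lipschitz dependence on the data. In [JS] this convergence has the longest proof, and is described as not following directly from a norm estimate.

| Step | In [JS] | Here |
|---|---|---|
| Existence | Smooth solutions, mollification and Aubin–Lions; a separate argument for atoms | One contraction (Lemma 3) |
| Monotonicity of $I$ | Approximation in $L^p$; kernel identities for atoms | One product rule (Lemma 4) |
| Uniqueness and sheet limit | An $L^2$ estimate; then tracking the mass and centre of each blob, an even/odd splitting and a bootstrap | One estimate (Lemma 5) |
| Homogenization | Aubin–Lions for time translates | A Lipschitz function in $L^2(0,\infty)$ tends to $0$ |
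| Coercivity for $N$ atoms | Continuity and induction on $N$ | One test function |

The argument also gives a convergence rate, and it covers all finite measures. In particular the atoms may accumulate, whereas the proof in [JS] isolates each one. Theorem 1 is proved completely in Sections 2 and 3.

**Borrowed ideas.** The identities (6) and the integration by parts in Lemma 5 appear in [JS]; we derive them here for measures. The argument for Theorem 1(b) is theirs, credited there to Elgindi. Working with $BV$ slopes and ordered particles is familiar from Camassa–Holm type equations [CM, D, GL]. The Riccati structure in Section 4 was used for $\beta=0$ in [EMS]. No result of these papers is assumed.

## 2. Three lemmas

**Lemma 3 (existence).** If $T\|h_0\|\le c$, there is a solution on $[0,T]$ with $\|h(t)\|\le\frac32\|h_0\|$. It has the form
$$h(t)=X(t)_\#\big(J(t)h_0\big),\qquad \dot X=2H(t,X),\qquad \dot J=2H'(t,X)J,\tag{5}$$
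where $X(0,a)=a$, $J(0,a)=1$, and $\#$ denotes push-forward.

*Proof.* Consider pairs $(X,J)$ of Borel functions on $[0,T]\times\mathbb R$, continuous in $t$, such that $X-a$ and $J$ are $2\pi$-periodic in $a$ and
$$|X-a|\le\tfrac12,\qquad\operatorname{Lip}_a(X-a)\le\tfrac12,\qquad|J-1|\le\tfrac12 .$$
They form a complete metric space $Z$ in the sup distance. Given such a pair, put $h=X_\#(Jh_0)$ and
$$U(t,a)=H(t,X(t,a))=\int K\big(X(t,a)-X(t,b)\big)J(t,b)\,dh_0(b).$$
Define $V=H'(t,X)$ by the same formula with $K'$ in place of $K$. By (2), $|U|$, $|V|$ and $\operatorname{Lip}_aU$ are at most $C\|h_0\|$.

In these integrals choose representatives with $0\le a-b<2\pi$. For every $t$ and every pair in $Z$, the difference $X(t,a)-X(t,b)$ is $0$ if $a=b$, and lies in $(0,2\pi)$ otherwise. Hence, by (1), $U$ and $V$ are continuous in $t$, and they are $C\|h_0\|$-Lipschitz functions of $(X,J)$ in the sup distance. It follows that
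$$(X,J)\longmapsto\Big(a+2\int_0^tU\,ds,\ \ 1+2\int_0^tVJ\,ds\Big)$$
is a contraction of $Z$ into itself when $T\|h_0\|\le c$. Its fixed point satisfies (5). Differentiating $\int\phi(X)J\,dh_0$ gives (3). ∎

**Lemma 4 (the equation for $H$).** Let $G=3\kappa K'-8\beta K$. For every solution, $H$ is locally Lipschitz in $(t,\theta)$, and almost everywhere
$$H_t+2HH'=G*(H')^2,\qquad \dot I=-8\beta\|H'\|_2^2.\tag{6}$$

*Proof.* If $f\in BV$ is everywhere the mean of its one-sided limits, then $(f^2)'=2ff'$ as measures. Indeed, for continuity points $x<y$, Fubini's theorem and the symmetry of $df\otimes df$ give $2\int_x^y(f-f(x))\,df=(f(y)-f(x))^2$.

Using this with $f=H'$, and $h=LH$, we obtain
$$2H'h=\big(4H^2+\kappa (H')^2\big)'-8\beta (H')^2,\qquad 2Hh=L(H^2)+4H^2-2\kappa (H')^2 .$$
Therefore, for every $h\in\mathcal M$,
$$2H'h-(2Hh)'=-L\big((H^2)'\big)+(3\kappa\partial_\theta-8\beta)(H')^2.\tag{7}$$
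By (3), the left side is $h_t$. Testing with $1$ gives the formula for $\dot I$. Applying $L^{-1}$ gives the equation for $H$. In particular $H_t$ is locally bounded, as is $H'$. ∎

We will use the chain rule in the following form. If $v$ and $D$ are Lipschitz in $(t,\theta)$ and $Y$ is the flow of $v$, then $(t,a)\mapsto(t,Y(t,a))$ is bi-Lipschitz on bounded time intervals. Hence $\partial_t[D(t,Y)]=(D_t+vD')(t,Y)$ for almost every $(t,a)$.

**Lemma 5 (stability).** Any two solutions satisfy
$$\|H(t)-\tilde H(t)\|_\infty\le\|H(0)-\tilde H(0)\|_\infty\exp\Big(C\int_0^t\big(\|h\|+\|\tilde h\|\big)\,ds\Big).$$

*Proof.* Put $D=H-\tilde H$, $v=H+\tilde H$ and $M=\|h\|+\|\tilde h\|$. By (6),
$$D_t+vD'=-v'D+G*(v'D').$$
Fix $\theta$. The function $g(y)=G(\theta-y)v'(y)$ is a product of $BV$ functions, and $\operatorname{Var}g\le CM$ by (2). Integrating by parts,
$$|G*(v'D')(\theta)|=\Big|\int D\,dg\Big|\le CM\|D\|_\infty .$$
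Thus $|D_t+vD'|\le CM\|D\|_\infty$. Integration along the flow of $v$ gives
$$\|D(t)\|_\infty\le\|D(0)\|_\infty+C\int_0^tM\|D\|_\infty\,ds,$$
and Grönwall's lemma applies. ∎

## 3. Proof of Theorem 1

Lemma 3 gives existence and Lemma 5 gives uniqueness. Restarting Lemma 3 at time $t$ shows that
$$\|h(t)\|\ge c/(T^*-t)\qquad\text{if }T^*<\infty.\tag{8}$$
Finitely many restarts cover any compact subinterval of $[0,T^*)$. Composing the flows and multiplying the weights, we get (5) on all of $[0,T^*)$. In particular,
$$0<J=\exp\Big(2\int_0^tH'(s,X)\,ds\Big)\le e^{A(t)},\qquad A(t):=C\int_0^t\|h\|\,ds .$$
For $a<b$, let $q(t)$ be the mean of $H'(t)$ over $[X(t,a),X(t,b)]$. Then (5) gives
$$X(t,b)-X(t,a)=(b-a)\exp\Big(2\int_0^tq\,ds\Big).\tag{9}$$

**(a)** If $h_0\in L^1$, then $h(t)$ has no atoms, so $H'(t)$ is continuous. Letting $b-a\to0$ in (9) gives $\partial_aX=J$. Hence
$$h(t)=h_0\circ X(t)^{-1},\qquad \|h(t)\|_p\le e^{A(t)/p}\|h_0\|_p\quad(1\le p\le\infty).\tag{10}$$
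For $p<\infty$, the curve $t\mapsto f\circ X(t)^{-1}$ is continuous in $L^p$ when $f$ is continuous. By density and $J\le e^A$, the same holds for $f=h_0$. For $p=\infty$, boundedness and continuity in $L^1$ give weak-\* continuity.

If $T<T^*$, both quantities in (a) are finite by (10). If $T=T^*<\infty$, both are infinite by (8).

**(b)** By Hölder's inequality, (10) and the hypothesis, $\dot A\le C_0\,p\,e^{A/p}$ for every $p\ge1$, with $C_0$ depending on $h_0$. Taking $p=1+A(t)$ gives $\dot A\le eC_0(1+A)$. So $A$ is bounded on bounded intervals, and $T^*=\infty$ by (8).

**(c)** With $\theta_j=X(t,\theta_{j,0})$ and $I_j=J(t,\theta_{j,0})I_{j,0}$, the system (5) becomes (4).

Conversely, take a solution of (4) with $\sum|I_j|$ locally bounded. Summing the integral equations for $I_j\phi(\theta_j)$ gives (3). So its stream function is $H$, by Lemma 5. The Lipschitz equation $\dot\theta_j=2H(t,\theta_j)$ then determines $\theta_j$, and a linear equation determines $I_j$.

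The mollified data are bounded and have norm at most $\|\varphi\|_1\|h_0\|$. On the stated time interval, Lemma 3 therefore bounds $\|h^\varepsilon\|$ and $\|h\|$ uniformly. Since $H(0)$ is Lipschitz, $\|H^\varepsilon(0)-H(0)\|_\infty=O(\varepsilon)$, and Lemma 5 propagates this bound. Hence $h^\varepsilon=LH^\varepsilon\to h$ as distributions. The norms are bounded, so the convergence is also weak-\*.

**(d)** By (6) and (10), $I$ is monotone and $|I|\le2\pi\|h_0\|_\infty$. So $I/2\pi$ has a limit $\mathbf I_+$ with $|\mathbf I_+|\le\|h_0\|_\infty$, and $\int_0^\infty\|H'\|_2^2\,dt<\infty$.

For $n\ne0$, the Fourier coefficient $\hat h_n(t)$ is square integrable in time by (2), and Lipschitz on $[0,\infty)$ by (3). It therefore tends to $0$. Also
$$\sum_{|n|>N}|n|^{-2s}|\hat h_n|^2\le N^{-2s}\|h_0\|_\infty^2$$
uniformly in time. Thus $h(t)\to\mathbf I_+$ in $W^{-s,2}$. The symmetry $h(t)\mapsto-h(-t)$ handles negative times. ∎

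## 4. Proof of Theorem 2

Since $\beta I$ is nonincreasing, it either tends to $-\infty$ as $t\to T^*$ or stays bounded. We first derive an inequality for the bounded case.

Put $F=G*(H')^2$. By (1), $G'-3\delta$ is bounded. So $F$ is Lipschitz in $\theta$, and
$$F'\ge3(H')^2-C\|H'\|_2^2 .$$
By (6) and the chain rule, $H(t,X(t,a))=H(0,a)+\int_0^tF(s,X(s,a))\,ds$ for almost every $a$. By continuity, this holds for every $a$.

The mean $q$ in (9) is the difference quotient of $H$ between two particles. Differentiating it and using Cauchy–Schwarz, we find
$$\dot q=\frac{F(t,X(t,b))-F(t,X(t,a))}{X(t,b)-X(t,a)}-2q^2\ \ge\ q^2-C\|H'\|_2^2 .$$
If $I$ is bounded, then $E(t)=C\int_t^{T^*}\|H'\|_2^2\,ds$ is finite by (6). Consequently
$$\frac{d}{dt}(q-E)\ge q^2,\qquad q\ge-B,\qquad\text{where }B:=\|H'(0)\|_\infty+E(0).\tag{11}$$

**(a)** Suppose there are $N$ atoms. At each time, some open arc of length $2\pi/N$ contains none of them. Translate a fixed bump $\phi$ of integral $2\pi$ into this arc. By (2),
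$$|I|=|\langle h-I/2\pi,\phi\rangle|\le C_N\|H'\|_2 .$$
So $y=\beta I$ satisfies $\dot y\le-c_Ny^2$. It decreases strictly, because a nonzero atomic measure is not constant.

If $T^*=\infty$, then $y$ is never negative, since otherwise it would blow up in finite time. Hence $y$ is positive, and the inequality forces $y\to0$.

Suppose $T^*<\infty$ and $I$ is bounded. By (9) and (11), the atoms stay a fixed distance apart. Testing (2) with a bump of fixed width around one atom gives $|I_j|\le C_0(|I|+\|H'\|_2)$, with $C_0$ independent of time. Then $\|h\|\in L^2(0,T^*)$, contradicting (8). So $T^*<\infty$ forces $\beta I\to-\infty$.

The two sufficient conditions follow from this dichotomy, because each $I_j$ keeps its sign.

**(b)** We may assume that $T^*=\infty$ and $I$ is bounded. If $z=q-E$ were ever positive, it would stay positive and satisfy $\dot z\ge z^2$ by (11). It would then blow up in finite time, which is impossible.

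Thus $-B\le q\le E$ for every interval, and so $-B\le H'\le E(t)$. Since $\int H'=0$, we get $\|H'\|_1\le4\pi E(t)\to0$. As $H'$ is uniformly bounded, $\|H'\|_2\to0$. By (2), $h\to\lim I/2\pi$ in $W^{-1,2}$. The last assertion follows from the compact Sobolev embedding $L^p\subset W^{-s,2}$ for $s>s_p$. ∎

## Appendix A. Return to the plane

**Proposition 6.** For every solution $h$, the field $u=\nabla^\perp\big(r^2H(t,\theta-\beta\log r)\big)$ is a weak solution of the Euler equations on $\mathbb R^2$. If $h_0\in L^1$, then $\omega=h(t,\theta-\beta\log r)$ also solves the vorticity equation weakly.

*Proof.* Every compactly supported divergence-free test field is $\nabla^\perp\psi$ for some $\psi\in C_c^\infty(\mathbb R^2)$. Put $\phi(\theta)=\int_0^\infty\psi(r,\theta+\beta\log r)\,r\,dr$.

First let $h$ be any smooth function on $\mathbb S$. Then $u=-rH'e_r+r(2H-\beta H')e_\theta$ is Lipschitz, with curl $\omega$. Away from the origin, $u\cdot\nabla\omega=2Hh'$. Since $u=O(r)$, integration by parts leaves no term at the origin and gives
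$$-\int u\cdot\nabla^\perp\psi=\int\omega\psi=\int\phi\,dh,$$
$$-\int u\otimes u:\nabla\nabla^\perp\psi=\int\omega\,u\cdot\nabla\psi=2\int(H\phi'+H'\phi)\,dh .$$

Now mollify a general $h\in\mathcal M$. The functions $H$ converge in $W^{1,2}$, so the fields $u$ converge in $L^2_{\rm loc}$. The last integral converges by (7). Hence the outer terms of each line are equal for every measure.

If $h\in L^1$, the middle terms converge too, because $\omega$ converges in $L^1_{\rm loc}$ and $u$ converges locally uniformly. Substituting these identities into (3) gives both weak formulations. ∎

## Appendix B. The original trichotomy fails

Nothing above depends on this appendix. We place thin spikes near the expanding end of a patch. Suleiman [S] uses a similar stacking of data near an expanding point to construct dense orbits when $\beta=0$.

**Proposition 7.** For every sufficiently large $\beta$, there is a nonnegative $h_0\in L^2$ whose solution is global and satisfies
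$$\liminf_{t\to\infty}\|h(t)\|_2<\infty,\qquad\limsup_{t\to\infty}\|h(t)\|_{W^{-s,2}}=\infty\quad\text{for }s=\tfrac1{200}.$$

*Proof.* In this proof, implied constants are absolute. Fix a small absolute $\eta>0$ and let $\beta\ge1/\eta$.

*The kernel.* Let $\sigma(\theta)=\frac12-\frac\theta{2\pi}$ on $(0,2\pi)$. The function $\kappa K'-\sigma$ has mean zero and derivative $4\beta K'-4(K-\frac1{8\pi})$. Since $K$ has mean $\frac1{8\pi}$, it follows that $\|\kappa K'-\sigma\|_\infty\lesssim\beta\|K'\|_\infty\le\eta\|\kappa K'\|_\infty$. Hence
$$\kappa K'=\sigma+O(\eta).\tag{12}$$

*The data.* Take $\tau_0$ large in terms of $\eta$. For $n\ge0$, define $\tau_n$, $w_n$, $P_n$ and $b_n>0$ by
$$\tau_n=300^n\tau_0,\qquad w_n=e^{-14\tau_n},\qquad P_n=e^{-3\tau_n}+[0,w_n],\qquad b_n^2w_n=e^{-\tau_n/4}.$$
Set
$$h_0=\mathbf 1_{[-\eta,0]}+\sum_nb_n\mathbf 1_{P_n}\in L^2 .$$
Then $b_nw_n\le e^{-7\tau_n}$ and $\eta\le I(0)\le2\eta$. Since $h\ge0$, the norm $\|h\|=I$ is nonincreasing, so $T^*=\infty$.

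Use the new time $\tau=\kappa^{-1}\int_0^tI$. By (6) and (12), $\partial_\tau\log I=O(\beta/\kappa)=O(\eta)$. Thus $I\ge\eta e^{-\tau/2}$, and $\tau\to\infty$ as $t\to\infty$.

*The flow.* Let $\mu=\sum_nb_n\int_{P_n}J\,da$ be the mass of the spikes. Initially $\mu\le\eta I/2$. Work on an initial time interval on which $\mu\le\eta I$.

The patch has mass $I-\mu$, length at most $2\eta$, and right endpoint $X(t,0)$. For $a\in P_n$, put $y=X(t,a)-X(t,0)$. The arc $(X(t,0),X(t,a)]$ misses the patch, so (12) gives
$$\frac{2\kappa}{I}H'\big(t,X(t,0)+z\big)=1-\frac z\pi+O(\eta)\qquad(0<z\le y).$$
By (5) and (9),
$$\partial_\tau\log J=1-\frac y\pi+O(\eta),\qquad\partial_\tau\log y=1-\frac y{2\pi}+O(\eta).\tag{13}$$
In particular, $\partial_\tau\log(J/y^2)\le-\frac12$. Since $y^2<4\pi^2<40$, we obtain
$$J\le40a^{-2}e^{-\tau/2},\qquad J\le e^{2\tau},\qquad y\le ae^{2\tau}.\tag{14}$$
The first bound gives $\mu\le40e^{-\tau/2}\sum_ne^{-\tau_n}\le\eta I/2$ when $\tau_0$ is large. By continuity, $\mu\le\eta I$ for all time, so (13) and (14) hold for all time.

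*Bounded norm at $\tau=14\tau_n$.* By (14), $J\le40$ on $P_k$ for $k\le n$, and $J\le e^{28\tau_n}\le e^{\tau_k/8}$ on $P_k$ for $k>n$. Therefore
$$\|h\|_2^2=\int h_0^2J\,da\le2\eta+40\sum_ke^{-\tau_k/8},$$
uniformly in $n$.

*Large norm at $\tau=\tau_n$.* For $a\in P_n$ and $\tau\le\tau_n$, (14) gives $y\le1$. Then (13) gives $\partial_\tau\log J\ge\frac12$. So at $\tau=\tau_n$ we have $h=b_n$ on an interval of length $\ell=w_ne^{\tau_n/2}$.

Test $h$ against a bump of height $1$ rescaled to this interval. Its $W^{s,2}$ norm is $O(\ell^{1/2-s})$. Hence
$$\|h\|_{W^{-s,2}}^2\gtrsim b_n^2\ell^{1+2s}\ge e^{(1/4-28s)\tau_n}\longrightarrow\infty .\qquad∎$$
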